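\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[The nonlinear characterization of stochastic incompleteness]{A short proof of the nonlinear characterization\\ of stochastic incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic incompleteness; filtration equation; very weak solutions; resolvent; maximum principle.}

\begin{abstract}
Grillo, Ishige, Muratori and Punzo proved that a Riemannian manifold is stochastically incomplete exactly when bounded solutions to $\partial_t u=\Delta\phi(u)$ fail to be unique, and that there are then infinitely many of them. Here $\phi$ is any continuous, nondecreasing, nonconstant function, and the bounded initial datum is arbitrary. We give a short proof of this theorem in which no nonlinear boundary value problem is solved. Solutions are obtained as a single limit of solutions to ordinary differential equations in $L^\infty$, and an identity for the resolvent tells them apart. Uniqueness follows from an elementary energy inequality for the running maximum in time. The resolvent also gives short proofs of the companion theorems on $\Delta w=f(w)$, with one monotonicity assumption removed.
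\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a noncompact Riemannian manifold without boundary, which may be geodesically incomplete. We write $\mu$ for its volume measure and $k$ for its minimal heat kernel. One calls $M$ \emph{stochastically complete} when
\begin{equation}\label{cons}
\int_M k(t,x,y)\,d\mu(y)=1\qquad\text{for all } x\in M,\ t>0,
\end{equation}
and \emph{stochastically incomplete} otherwise. By classical results, for which we refer to \cite{G1} and \cite[Theorem 8.18]{G2}, the failure of \eqref{cons} is equivalent to each of two linear phenomena:
\begin{itemize}
\item bounded solutions to the heat equation are not determined by their initial data;
\item for $\lambda>0$, the equation $\Delta U=\lambda U$ has a nonzero bounded solution.
\end{itemize}
Grillo, Ishige, Muratori and Punzo \cite{GIMP} showed that linearity is irrelevant here. The same dichotomy governs the semilinear equation
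\begin{equation}\label{ell}
\Delta W=\psi(W)\qquad\text{in } M
\end{equation}
and the Cauchy problem for the filtration equation
\begin{equation}\label{par}
\begin{cases}
\partial_t u=\Delta\phi(u) & \text{in } M\times(0,T),\\
u=u_0 & \text{on } M\times\{0\},
\end{cases}
\end{equation}
under little more than continuity and monotonicity of $\psi$ and $\phi$. This covers the porous medium equation, the fast diffusion equation and the Stefan problem. Our purpose is to give a simpler proof of their results, for the same nonlinearities, the same data and the same notion of solution.

\smallskip

We first describe the earlier work. Pigola, Rigoli and Setti \cite{PRS1,PRS2} identified stochastic completeness with a weak maximum principle at infinity, which applies to $C^2$ subsolutions of semilinear equations. Grillo, Ishige and Muratori \cite{GIM} treated nonnegative solutions to \eqref{par} for concave $\phi$. To our knowledge, the only proof of the general theorem is the one in \cite{GIMP}. On graphs, an elliptic analogue is due to Schmidt and Zimmermann \cite{SZ}, who use nonlinear resolvents. A parabolic analogue was recently proved by Bianchi, Hua, Setti and Wojciechowski \cite{BHSW}, along lines parallel to \cite{GIMP}.

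The proof in \cite{GIMP} rests on a theory of the nonlinear Dirichlet problem in bounded domains. Local solutions are built by combining gradient flows in $H^{-1}$ with $m$-accretive operators in $L^1$. They are compared with arbitrary very weak solutions by a duality argument, on exhaustions where boundary traces exist. Multiplicity then comes from three successive limits and two barriers. For uniqueness one constructs a solution below two given ones, and then reduces to the elliptic theorem through a concave modulus of continuity and Jensen's inequality.

\smallskip

We replace all of these steps by two arguments, which are independent of each other and of the elliptic results.

For \emph{multiplicity}, we substitute for $\Delta$ its Yosida approximation on the whole of $M$, so that \eqref{par} becomes an ordinary differential equation in $L^\infty(M)$. Subtracting a constant $\beta$ from $\phi$ leaves \eqref{par} unchanged, but on a stochastically incomplete manifold it changes the approximation, and the change survives in the limit. Indeed, if $R$ is the minimal resolvent $(1-\Delta)^{-1}$, the resulting solution satisfies
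\[
\partial_t Ru+\phi(u)-R\phi(u)=\beta\,(1-R1).
\]
Stochastic incompleteness means that $R1\not\equiv1$, and then $u$ determines $\beta$.

For \emph{uniqueness}, we use the inequality
\[
\lambda\int_E \left(Y(\tau)^+\right)^2\le 2\int_0^\tau\!\!\int_E(\partial_tY)^+\,(\lambda Y-\Delta Y)^+ ,
\]
valid for functions $Y$ that are nonpositive on the parabolic boundary of $E\times(0,\tau)$. It involves no equation, and it is proved by testing with the increments of the running maximum of $Y$. It applies directly to the time integral of $\phi(u_1)-\phi(u_2)$, minus an explicit correction, for any two solutions $u_1,u_2$, whether ordered or not.

\smallskip

Several ingredients are borrowed. Labelling solutions by a value at infinity is an idea of \cite{GIMP}. Our approximation is the viscous diffusion equation of Novick-Cohen and Pego \cite{NP}. We identify its limit by the usual combination of compactness and monotonicity, as in \cite[Lemma 2.2]{EG}. Applying an inverse of the operator to the equation is familiar from Br\'ezis and Crandall \cite{BC}, who also exploit the continuity of $\phi$ as in \eqref{ed} below, and from the weak dual solutions of \cite{BV}. Integrating $\phi(u_1)-\phi(u_2)$ in time goes back to Oleinik; see \cite{V}. We have not found the inequality above in the literature, but it may be viewed as an $L^2$ relative of the Krylov--Tso maximum principle \cite{T}, and similar computations with running maxima occur in the theory of hysteresis \cite{Vi}. The elliptic proofs use monotone iteration \cite{Sa} and a resolvent version, proved here, of Kato's inequality (compare \cite{PVV}).

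\subsection{Statements of the main results}

Following \cite{GIMP}, let $\mathfrak C$ be the set of continuous, nondecreasing, nonconstant functions from $\R$ to $\R$. Let $\mathfrak C^+$ consist of those that vanish at $0$ and are positive on $(0,+\infty)$. Solutions and subsolutions are always very weak, as in Definitions \ref{d-ell} and \ref{d-par}. We begin with the two elliptic results, \cite[Theorems 1.1 and 1.4]{GIMP}.

\begin{thm}\label{t-ell}
For every $\psi\in\mathfrak C^+$, these assertions are equivalent:
\begin{itemize}
\item[(a)] $M$ is stochastically incomplete;
\item[(b)] equation \eqref{ell} has infinitely many bounded solutions $W\ge0$ with $W\not\equiv0$;
\item[(c)] equation \eqref{ell} has a bounded subsolution $W\ge0$ with $W\not\equiv0$.
\end{itemize}
\end{thm}

\begin{thm}\label{t-f}
Suppose that $f:\R\to\R$ is continuous, $f(w_0)=0$ and $f>0$ on $(w_0,w_1]$, where $w_0<w_1$. Write $w^*:=\operatorname{ess\,sup}_M w$. Then {\rm(a)} is equivalent to each of the following:
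\begin{itemize}
\item[(d)] the equation $\Delta w=f(w)$ has a subsolution with $w^*<+\infty$ and $f(w^*)>0$;
\item[(d*)] the equation $\Delta w=f(w)$ has infinitely many bounded solutions with $f(w^*)>0$.
\end{itemize}
\end{thm}

\begin{oss}[Monotonicity of $f$]
In \cite{GIMP}, property (d*) is obtained when $f$ is also nondecreasing on $[w_0,w_1]$. Our proof does not need this assumption.
\end{oss}

The principal result is the parabolic one, \cite[Theorem 1.7]{GIMP}.

\begin{thm}\label{t-par}
For every $\phi\in\mathfrak C$, $T\in(0,+\infty]$ and $u_0\in L^\infty(M)$, these assertions are equivalent:
\begin{itemize}
\item[(a)] $M$ is stochastically incomplete;
\item[(e)] problem \eqref{par} has infinitely many solutions in $L^\infty(M\times(0,T))$;
\item[(f)] problem \eqref{par} has more than one solution in $L^\infty(M\times(0,T))$.
\end{itemize}
\end{thm}

Since (a) concerns $M$ alone, each of the other properties holds for all admissible data once it holds for one choice of them. We also recover \cite[Corollary 1.9]{GIMP}.

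\begin{cor}\label{c-supp}
If {\rm(a)} holds, then infinitely many of the solutions in {\rm(e)} have noncompact support in every slab $M\times[t_1,t_2]$ with $0<t_1<t_2<T$.
\end{cor}

\subsection{Notation and basic definitions}

Integrals are taken with respect to $\mu$ in space and Lebesgue measure in time. Relations between functions hold almost everywhere, and $u(t)$ stands for $u(\cdot,t)$.

\begin{den}\label{d-ell}
Let $f$ be continuous. A solution to $\Delta w=f(w)$ is a function $w\in L^1_{\rm loc}(M)$ with $f(w)\in L^1_{\rm loc}(M)$ that satisfies the equation in the sense of distributions. For a subsolution we require $\Delta w\ge f(w)$ instead.
\end{den}

\begin{den}\label{d-par}
A solution to \eqref{par} is a function $u\in L^\infty(M\times(0,T))$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_M\big(u\,\partial_t\xi+\phi(u)\,\Delta\xi\big)=-\int_M u_0\,\xi(0)\qquad\text{for all }\xi\in C^2_c(M\times[0,T)).
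\end{equation}
\end{den}

The letter $E$ always denotes a precompact open subset of $M$ with smooth boundary, and $E\uparrow M$ refers to an increasing sequence of such sets covering $M$. Neither $M$ nor $E$ has to be connected. For $\lambda>0$, the minimal resolvent is
\[
R_\lambda g(x):=\int_M r_\lambda(x,y)\,g(y)\,d\mu(y),\qquad r_\lambda(x,y):=\int_0^{+\infty}e^{-\lambda t}\,k(t,x,y)\,dt .
\]
The Dirichlet heat kernel of $E$ defines $R^E_\lambda$ in the same way. We abbreviate
\[
R:=R_1,\qquad R^E:=R^E_1,\qquad U:=1-R1 .
\]
The integral in \eqref{cons} is continuous in $(x,t)$ and at most $1$. Hence
\begin{equation}\label{sc}
M\text{ is stochastically complete}\iff U\equiv0\iff\lambda R_\lambda1\equiv1\ \text{ for all }\lambda>0 .
\end{equation}

Section \ref{s-aux} lists the standard facts we use and states four propositions. These are proved in Sections \ref{s-ell} and \ref{s-par}, and the main results are deduced in Section \ref{s-main}. A reader interested only in Theorem \ref{t-par} can omit Subsection \ref{ss-ell} and Section \ref{s-ell}.

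\section{Auxiliary existence results and maximum principles}\label{s-aux}

We rely on the following linear facts. See \cite[Chapters 4--8]{G2} and \cite[Chapters 7--8]{GT} for the first three, and \cite[Corollary 4]{Si} for the last.

\begin{itemize}
\item[(L1)] The kernel $r_\lambda$ is nonnegative and symmetric, and $\lambda R_\lambda1\le1$. Thus $R_\lambda$ is bounded and order preserving on $L^1$ and on $L^\infty$, and these two operators are dual to each other. Moreover $R-R_\lambda=(\lambda-1)RR_\lambda$, and $(\lambda-\Delta)R_\lambda g=g$ in distributions for $g\in L^\infty$. All of this holds for $R^E_\lambda$ too.
\item[(L2)] If $g\in C^\infty(\overline E)$, then $R^E_\lambda g$ lies in $C^\infty(\overline E)$ and vanishes on $\partial E$. If $g\in L^1(E)$, then $\lambda R^E_\lambda g\to g$ in $L^1(E)$ as $\lambda\to+\infty$. Finally, $R^E_\lambda1\uparrow R_\lambda1$ as $E\uparrow M$.
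\item[(L3)] If $v,\Delta v\in L^2_{\rm loc}(M)$, then $v\in H^1_{\rm loc}(M)$. The space $H^1_0(E)$ is stable under maxima, and contains $v^+$ whenever $v\in H^1(E)$ lies below an element of $H^1_0(E)$. The gradient of an $H^1$ function vanishes a.e.\ on its zero set.
\item[(L4)] (Aubin--Lions) Let $\tau<+\infty$. If $\{u_n\}$ is bounded in $L^2(E\times(0,\tau))$ and $\{\partial_tu_n\}$ is bounded in $L^2((0,\tau);H^{-1}(E))$, then $\{u_n\}$ is precompact in $L^2((0,\tau);H^{-1}(E))$.
\end{itemize}

One consequence of (L1) will be used in both existence proofs:
\begin{equation}\label{range}
v=R_\lambda g,\quad g\in L^\infty(M)\qquad\Longrightarrow\qquad v=R(v-\Delta v).
\end{equation}
Indeed, $R(v-\Delta v)=Rg-(\lambda-1)RR_\lambda g=R_\lambda g$. One may think of $v-R(v-\Delta v)$ as the boundary value of $v$ at infinity: it is zero on the range of every $R_\lambda$, and it equals $\beta U$ when $v$ is the constant $\beta$.

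\subsection{Elliptic problems}\label{ss-ell}

The first proposition is a distributional form of the weak maximum principle of \cite{PRS1}. The second provides solutions with a given value at infinity.

\begin{pro}\label{p-min}
Let $V,g\in L^1_{\rm loc}(M)$ satisfy $V\ge0$ and $-\Delta V\ge g$ in distributions. If $\delta>0$ and $g\ge\delta$ on $\{V<\delta\}$, then $V\ge\delta R1$.
\end{pro}

\begin{pro}\label{p-ell}
Let $A>0$, and let $f:[0,A]\to[0,+\infty)$ be continuous with $f(0)=0$. Then $\Delta W=f(W)$ has a solution such that $0\le W\le A$ and
\begin{equation}\label{label-ell}
W-RW+Rf(W)=A\,U .
\end{equation}
\end{pro}

\subsection{Parabolic problems}

Let $\phi\in\mathfrak C$ and $K,\varepsilon>0$. By monotonicity and uniform continuity, there is $\delta>0$ such that
\begin{equation}\label{ed}
r,s\in[-K,K],\quad\phi(r)-\phi(s)>\varepsilon\qquad\Longrightarrow\qquad r-s>\delta .
\end{equation}
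In what follows, $R$ acts on the space variable only.

\begin{pro}\label{p-par}
Let $\phi\in\mathfrak C$, $u_0\in L^\infty(M)$ and $\beta\in\phi(\R)$. Then \eqref{par}, with $T=+\infty$, has a solution such that
\begin{equation}\label{label-par}
\partial_tRu+\phi(u)-R\phi(u)=\beta\,U\qquad\text{in distributions on }M\times(0,+\infty).
\end{equation}
\end{pro}

\begin{pro}\label{p-max}
Let $\lambda,\tau\in(0,+\infty)$ and $p,g\in L^2(E\times(0,\tau))$. Let $Y(t)=Y_0+\int_0^tp(s)\,ds$, where $Y_0\in L^2(E)$ and $Y_0\le0$. Suppose that, for a.e.\ $t\in(0,\tau)$,
\begin{equation}\label{hyp}
Y(t)\in H^1(E),\qquad Y(t)^+\in H^1_0(E),\qquad\lambda Y(t)-\Delta Y(t)=g(t)\ \text{ weakly in }E .
\end{equation}
Then
\begin{equation}\label{max}
\lambda\int_E\left(Y(\tau)^+\right)^2\le2\int_0^\tau\!\!\int_Ep^+g^+ .
\end{equation}
\end{pro}

\section{Proofs for elliptic problems}\label{s-ell}

\begin{proof}[Proof of Proposition \ref{p-min}]
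Fix $E$. Given $0\le\eta\in C_c^\infty(E)$, put $\rho:=R^E_\lambda\eta$. Choose a smooth convex function $\gamma$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma'=1$ on $[2,+\infty)$. By (L2), $\rho_j:=\gamma(j\rho)/j$ belongs to $C_c^\infty(E)$. Also $0\le\rho_j\le\rho$ and $\Delta\rho_j\ge\gamma'(j\rho)\Delta\rho$. As $V\ge0$,
\[
\int_Eg\,\rho_j\le-\int_EV\Delta\rho_j\le-\int_EV\,\gamma'(j\rho)\,\Delta\rho .
\]
Let $j\to\infty$. Since $\Delta\rho=0$ a.e.\ on $\{\rho=0\}$, dominated convergence gives $\int_Eg\rho\le\int_EV(\eta-\lambda\rho)$. By symmetry of the kernel, this says that
\[
V-\lambda R^E_\lambda V\ge R^E_\lambda g\qquad\text{in }E .
\]
Let $m:=\min\{V,\delta\}$, and let $\chi$ be the indicator function of $\{V<\delta\}$. Then
\[
m-\lambda R^E_\lambda m\ge\chi\,R^E_\lambda g\qquad\text{in }E .
\]
Indeed, where $\chi=1$ we have $m=V$ and $R^E_\lambda m\le R^E_\lambda V$, while elsewhere $m=\delta\ge\lambda R^E_\lambda m$. Apply $\lambda R^E$ to both sides. The resolvent identity gives
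\[
(I-R^E)\,\lambda R^E_\lambda m\ge R^E\big(\chi\,\lambda R^E_\lambda g\big).
\]
Letting $\lambda\to+\infty$ and using (L2), we get $m\ge R^E(m+\chi g)$. Since $m+\chi g\ge\delta$, it follows that $V\ge\delta R^E1$ in $E$. Now let $E\uparrow M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-ell}]
It suffices to find $V$ such that
\begin{equation}\label{fix}
0\le V\le A,\qquad V=R\big(V+f(A-V)\big).
\end{equation}
Then $W:=A-V$ satisfies $\Delta W=f(W)$ by (L1), and \eqref{label-ell} is a rearrangement of \eqref{fix}.

Assume first that $f$ is Lipschitz, with constant $\lambda>0$. The function $s\mapsto\lambda s+f(A-s)$ is nondecreasing from $[0,A]$ into $[0,\lambda A]$. Hence $V\mapsto R_\lambda(\lambda V+f(A-V))$ is an order preserving map of $\{0\le V\le A\}$ into itself. Its iterates starting from $0$ increase to a limit $V$, which is a fixed point by dominated convergence. Thus $-\Delta V=f(A-V)$, and \eqref{range} yields \eqref{fix}.

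In general, take piecewise linear interpolants $f_n$ converging uniformly to $f$ on $[0,A]$, and corresponding solutions $V_n$ to \eqref{fix}. Along a subsequence, the bounded sequence $g_n:=V_n+f_n(A-V_n)$ converges weakly$^*$ in $L^\infty(M)$. Because $r_1(x,\cdot)\in L^1(M)$, the functions $V_n=Rg_n$ then converge pointwise. By dominated convergence their limit satisfies \eqref{fix}.
\end{proof}

\section{Proofs for parabolic problems}\label{s-par}

\begin{proof}[Proof of Proposition \ref{p-par}]
Replacing $\phi$ by $\phi-\beta$ does not affect \eqref{weak}, and subtracts $\beta U$ from the left side of \eqref{label-par}. So we may assume that $\beta=0\in\phi(\R)$. Fix $K>\|u_0\|_\infty$ with $\phi(-K)\le0\le\phi(K)$. Let $\phi_n$ be the piecewise linear interpolant of $\phi$ at the points $jK/n$, $|j|\le n$, extended by the constants $\phi(\pm K)$ outside $[-K,K]$. Each $\phi_n$ is Lipschitz and nondecreasing, and $\phi_n\to\phi$ uniformly on $[-K,K]$.

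\smallskip\noindent\emph{Step 1: approximation.} Consider the ordinary differential equation in $L^\infty(M)$
\begin{equation}\label{ode}
\partial_tu_n=n\big(v_n-\phi_n(u_n)\big),\qquad v_n:=nR_n\phi_n(u_n),\qquad u_n(0)=u_0 .
\end{equation}
Its right side is a globally Lipschitz function of $u_n$, so it has a solution $u_n\in C^1([0,+\infty);L^\infty(M))$. By (L1) and the choice of $K$, we have $\phi(-K)\le v_n\le\phi(K)$. Hence $\partial_tu_n\le0$ where $u_n>K$, and $\partial_tu_n\ge0$ where $u_n<-K$. For a.e.\ $x$, the function $t\mapsto(|u_n(x,t)|-K)^+$ is therefore nonincreasing, and so $|u_n|\le K$. Moreover, (L1) and \eqref{range} give
\begin{equation}\label{lin}
\partial_tu_n=\Delta v_n,\qquad\partial_tRu_n+v_n-Rv_n=0 .
\end{equation}
Along a subsequence, $u_n\to u$ and $v_n\to v$ weakly$^*$ in $L^\infty(M\times(0,+\infty))$. The relations \eqref{lin} are linear, and $R$ is weakly$^*$ continuous by (L1). Thus \eqref{weak} and \eqref{label-par} hold with $v$ in place of $\phi(u)$. It remains to show that $v=\phi(u)$.

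\smallskip\noindent\emph{Step 2: a local estimate.} Let $\Phi_n(s):=\int_0^s\phi_n$. By \eqref{ode},
\[
v_n\,\partial_tu_n=\partial_t\Phi_n(u_n)+n\big(v_n-\phi_n(u_n)\big)^2 .
\]
Let $0\le\eta\in C_c^\infty(M)$ and $\tau\in(0,+\infty)$. By (L3) we have $v_n(t)\in H^1_{\rm loc}(M)$, so we may test $\partial_tu_n=\Delta v_n$ with $\eta v_n$. This gives
\[
\int_0^\tau\!\!\int_M\eta\Big(|\nabla v_n|^2+n\big(v_n-\phi_n(u_n)\big)^2\Big)
=\frac12\int_0^\tau\!\!\int_Mv_n^2\,\Delta\eta+\int_M\eta\,\big(\Phi_n(u_0)-\Phi_n(u_n(\tau))\big).
\]
The right side is bounded independently of $n$. Consequently, for every $E$,
\begin{equation}\label{est}
\{v_n\}\text{ is bounded in }L^2((0,\tau);H^1(E)),\qquad v_n-\phi(u_n)\to0\ \text{ in }L^2(E\times(0,\tau)).
\end{equation}
In particular $\partial_tu_n=\Delta v_n$ is bounded in $L^2((0,\tau);H^{-1}(E))$. By (L4), $u_n\to u$ strongly in that space.

\smallskip\noindent\emph{Step 3: identification of the limit.} For $0\le\eta\in C_c^\infty(E)$, write
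\[
\eta\,(u_n-u)\big(\phi(u_n)-\phi(u)\big)=(u_n-u)\,\eta v_n+\eta\,(u_n-u)\big(\phi(u_n)-v_n\big)-(u_n-u)\,\eta\,\phi(u).
\]
The integral over $E\times(0,\tau)$ of each term on the right tends to $0$. For the first, this is because $\eta v_n$ is bounded in $L^2((0,\tau);H^1_0(E))$. For the second we use \eqref{est}, and for the third weak$^*$ convergence. The left side is nonnegative, and by \eqref{ed} it is at least $\varepsilon\delta\eta$ wherever $|\phi(u_n)-\phi(u)|>\varepsilon$. Hence $\phi(u_n)\to\phi(u)$ locally in measure. By \eqref{est}, the bounded sequence $\{v_n\}$ has the same limit, so $v=\phi(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-max}]
Write $\Q(v,w):=\int_E(\nabla v\cdot\nabla w+\lambda vw)$ and $\Q(v):=\Q(v,v)$. For $t\le0$ put $p(t):=0$ and $Y(t):=Y_0$. Fix $h\in(0,\tau)$, let $q_h(t):=\frac1h\int_{t-h}^tp(s)^+\,ds$, and define a discrete running maximum by
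\[
Z(t):=0\quad\text{for }t\le0,\qquad Z(t):=\max\{Z(t-h),Y(t)\}\quad\text{for }0<t\le\tau .
\]
Then $Z(t)\ge Y(t)^+$ for all $t\le\tau$. For $t>0$, $Z(t)$ is the maximum of the functions $Y(t-jh)^+$ over the integers $0\le j<t/h$. Almost every $t$ is such that \eqref{hyp} holds at all these times $t-jh$, and we consider only such $t$. By (L3), $Z(t)$ and $Z(t-h)$ then lie in $H^1_0(E)$.

The increment $D:=Z(t)-Z(t-h)\in H^1_0(E)$ satisfies
\[
0\le D=\big(Y(t)-Z(t-h)\big)^+\le\big(Y(t)-Y(t-h)\big)^+\le h\,q_h(t).
\]
On $\{D>0\}$ we have $Z(t)=Y(t)$, hence $\nabla Z(t)=\nabla Y(t)$. On $\{D=0\}$ we have $\nabla D=0$. So $\Q(Z(t),D)=\Q(Y(t),D)=\int_Eg(t)D$, and
\[
\Q(Z(t))-\Q(Z(t-h))=2\Q(Z(t),D)-\Q(D)\le2h\int_Eg(t)^+q_h(t).
\]
Adding these inequalities at the positive times $t,t-h,t-2h,\dots$ gives
\[
\lambda\int_E\left(Y(t)^+\right)^2\le\Q(Z(t))\le2h\sum_{0\le j<t/h}\int_Eg(t-jh)^+\,q_h(t-jh).
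\]
Averaging over $t\in(\tau-h,\tau)$, we obtain
\[
\frac\lambda h\int_{\tau-h}^\tau\int_E\left(Y^+\right)^2\le2\int_0^\tau\!\!\int_Eg^+q_h .
\]
The curve $Y$ is continuous in $L^2(E)$, and $q_h\to p^+$ in $L^2(E\times(0,\tau))$ as $h\to0$. This proves \eqref{max}.
\end{proof}

\section{Proofs of the main results}\label{s-main}

\begin{proof}[Proof of Theorems \ref{t-ell} and \ref{t-f}]
For Theorem \ref{t-ell}, take $f=\psi$, $w_0=0$ and $w_1=1$ in what follows. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) and (d*)$\Rightarrow$(d) are immediate.

\smallskip\noindent(a)$\Rightarrow$(d*) and (b). After a translation, $w_0=0$. For each $A\in(0,w_1]$, let $W_A$ be given by Proposition \ref{p-ell}. By \eqref{sc} we have $U\not\equiv0$. So \eqref{label-ell} shows that $W_A\not\equiv0$ and that $W_A$ determines $A$. Finally $0<W_A^*\le w_1$, whence $f(W_A^*)>0$.

\smallskip\noindent(d)$\Rightarrow$(a). Choose $\delta>0$ such that $f\ge\delta$ on $[w^*-\delta,w^*]$. Proposition \ref{p-min}, with $V=w^*-w$ and $g=f(w)$, gives $w^*-w\ge\delta R1$. The left side has essential infimum $0$, so $R1\not\equiv1$.
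\end{proof}

\begin{proof}[Proof of Theorem \ref{t-par}]
The implication (e)$\Rightarrow$(f) is immediate.

\smallskip\noindent(a)$\Rightarrow$(e). For each $\beta$ in the nondegenerate interval $\phi(\R)$, let $u^\beta$ be given by Proposition \ref{p-par}. Since $U\not\equiv0$, identity \eqref{label-par} shows that the restriction of $u^\beta$ to $M\times(0,T)$ determines $\beta$. These restrictions are therefore pairwise distinct solutions to \eqref{par}.

\smallskip\noindent(f)$\Rightarrow$(a). Suppose that $M$ is stochastically complete, and let $u_1,u_2$ be solutions, both bounded in modulus by $K$. We show that they coincide. Put
\[
a:=u_1-u_2,\qquad b:=\phi(u_1)-\phi(u_2),\qquad z(t):=\int_0^tb(s)\,ds .
\]
Take $\xi(x,t)=\eta(x)\int_t^T\theta(s)\,ds$ in \eqref{weak}, with $\eta\in C_c^\infty(M)$ and $\theta\in C_c^\infty((0,T))$, and subtract the two identities. By Fubini's theorem, $\int_0^T\theta\int_M(z\Delta\eta-a\eta)=0$. Letting $\eta$ range over a countable dense family and using (L3), we find that
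\begin{equation}\label{za}
\Delta z(t)=a(t)\quad\text{and}\quad z(t)\in H^1_{\rm loc}(M)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
Fix $\tau\in(0,T)$ and $C>0$ such that $z\le C$ on $M\times[0,\tau]$. Given $\varepsilon>0$, take $\delta$ from \eqref{ed} and set $\lambda:=\delta/C$. We apply Proposition \ref{p-max} to
\[
Y(t):=z(t)-\varepsilon t-C\big(1-\lambda R^E_\lambda1\big).
\]
We have $Y(0)\le0$ and $Y(t)\le\delta R^E_\lambda1\in H^1_0(E)$. So \eqref{hyp} holds by \eqref{za} and (L3), with the bounded functions
\[
p=b-\varepsilon,\qquad g=\lambda(z-\varepsilon t)-a\le\delta-a .
\]
Where $p>0$, \eqref{ed} gives $a>\delta$ and hence $g<0$. Thus $p^+g^+=0$, and \eqref{max} yields
\[
z(\tau)\le\varepsilon\tau+C\big(1-\lambda R^E_\lambda1\big)\qquad\text{in }E .
\]
Let $E\uparrow M$. The last term tends to $0$ by (L2) and \eqref{sc}. Letting then $\varepsilon\to0$, we get $z(\tau)\le0$. Exchanging $u_1$ and $u_2$ shows that $z(\tau)=0$. Since $\tau$ is arbitrary, \eqref{za} gives $u_1=u_2$.
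\end{proof}

\begin{proof}[Proof of Corollary \ref{c-supp}]
Suppose that $u=u^\beta$ has compact support in some slab $M\times[t_1,t_2]$. Then so does $v:=\phi(u)-\phi(0)$. For $\eta\in C_c^\infty(M)$, the function $\rho:=R\eta$ satisfies $\Delta\rho=\rho-\eta$, and is smooth by elliptic regularity. Thanks to the compact supports, we may test $\partial_tu=\Delta v$ with $\rho(x)\theta(t)$, where $\theta\in C_c^\infty((t_1,t_2))$. By symmetry of the kernel, this gives $\partial_tRu+v-Rv=0$ in $M\times(t_1,t_2)$. By \eqref{label-par}, the same expression equals $(\beta-\phi(0))\,U$. Hence $\beta=\phi(0)$, and every other $\beta\in\phi(\R)$ gives a solution with the required property.
\end{proof}

\end{document}
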